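\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\df}[1]{\textsl{#1}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[The optimal colored Tverberg problem]{The optimal colored Tverberg problem for composite numbers of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blagojevi\'c, Matschke, and Ziegler proved that for a prime $r$ any $(d+1)(r-1)+1$ points in $\RR^d$, with at most $r-1$ points of each color, can be split into $r$ rainbow sets whose convex hulls meet. They conjectured the same for all $r$; a counterexample for $r=4$ was recently found by Sober\'on. We show that the conjecture fails for every composite $r$, and in a dimension that does not depend on $r$: we give explicit counterexamples in $\RR^3$ for all even $r\ge4$, and in $\RR^6$ for all composite $r$. Hence for each $d\ge6$ the statement holds if and only if $r$ is prime. We also prove the conjecture of Matou\v{s}ek, Tancer, and Wagner that the mapping degree attached to the problem can vanish for all composite $r$ and all $d\ge2$.
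\end{abstract}

\maketitle

\section{Introduction}

By Tverberg's theorem \cite{T} any $(d+1)(r-1)+1$ points in $\RR^d$ contain $r$ disjoint subsets whose convex hulls have a common point. Much work has gone into versions in which the points are colored and the subsets have to be \df{rainbow}, i.e.\ contain no color twice. We call $r$ such subsets a \df{rainbow Tverberg partition}; they need not cover all points. The optimal colored Tverberg theorem of Blagojevi\'c, Matschke, and Ziegler (\cite{BMZ1} theorem 2.1) states that $(d+1)(r-1)+1$ points have such a partition whenever $r$ is prime and each color occurs at most $r-1$ times. This theorem is also the source of the known cases of the B\'ar\'any--Larman conjecture \cite{BL} in which $r+1$ or $r$ is an odd prime (see \cite{BMZ1} and \cite{So}).

Tverberg's theorem itself needs no condition on $r$, and the same was conjectured for its colored version (\cite{BMZ2} conjecture 1.2, case $k=0$). For continuous maps even the uncolored statement fails in high dimensions if $r$ is not a prime power \cite{MW,BFZ}, but this says nothing about point sets. For these the conjecture was verified by Kliem \cite{K} for $r=4$ and $d=2$, and disproved by Sober\'on \cite{So} for $r=4$ and $d\ge3$. To our knowledge no case with composite $r>4$ and $d\ge2$ has been decided in the literature. In particular, the conjecture might still have been true in each fixed dimension for all large $r$.

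In this paper we show that \emph{it fails for all even $r\ge4$ if $d\ge3$, and for all composite $r$ if $d\ge6$}. So from dimension $6$ on the prime numbers are exactly the values of $r$ for which the optimal colored Tverberg theorem holds.

In chapter \ref{sec-systems} we move $d$ of the color classes to infinity. A rainbow Tverberg partition then becomes a solution of a piecewise linear system in which each coordinate of the common point is an order statistic (lemma \ref{lem-order}). A simple planar system of this kind, depending on two integers $a$ and $b$, has a signed number of solutions proportional to $ab-r$. This is where a factorization of $r$ enters. We then use further coordinates to remove the solutions altogether: one coordinate for $a=2$ in chapter \ref{sec-even}, and four for arbitrary $a$ in chapter \ref{sec-composite}. Chapter \ref{sec-appl} contains the consequences for point sets. Our main result is theorem \ref{thm-main}, which also shows that the statement remains false with a number of additional points that grows linearly in $d$. Finally, theorem \ref{thm-degree} answers the question about configurations of degree zero raised in \cite{MTW}.

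The work closest to ours is \cite{So}. Its counterexample consists of $13$ points in $\RR^3$ and is verified by a computer check of all rainbow partitions. Our configurations are different, also for $r=4$, and all our proofs can be checked by hand. In the positive direction, M.~and P.~Blagojevi\'c show that rainbow Tverberg partitions exist for every $r$ if each color occurs at most $(q+1)/2$ times, where $q$ is the largest prime power dividing $r$ (see \cite{BB}). Our examples do not decide the B\'ar\'any--Larman conjecture, in which each of $d+1$ colors occurs $r$ times.

\section{Anchored systems}\label{sec-systems}

We fix an integer $r\ge3$ and write $z_+=\max(z,0)$. Families of points or vectors may contain repetitions, and repeated members are regarded as distinct.

\begin{definition}[Anchored systems]\label{def-system}
An \df{anchored system} in $\RR^d$ consists of a set $I$ of $r$ \df{anchors}, a point $y_c\in\RR^d$ for each $c\in I$, and $d$ families $F_1,\dots,F_d$ of $r-1$ vectors in $\RR^d$ each.

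A \df{solution of level} $\tau\in\{0,1\}$ consists of a point $p\in\RR^d$, injective maps $\pi_k:F_k\to I$, and a \df{weight} $\lambda_f\ge0$ for each vector $f$ of the system, such that
\[ p=\tau y_c+\sum_{k=1}^d\;\sum_{f\in F_k:\,\pi_k(f)=c}\lambda_f f\qquad\text{for all }c\in I. \]
We say that $c$ \df{holds} the vector $f\in F_k$ if $\pi_k(f)=c$ and $\lambda_f>0$. The system is called \df{proper} if all weights vanish in every solution of level $0$, and \df{obstructed} if it is proper and has no solution of level $1$.
\end{definition}

\begin{proposition}\label{prop-points}
Assume that there is an obstructed anchored system in $\RR^d$. Then there is a set of $(d+1)(r-1)+1$ points in general position in $\RR^d$, with $d+1$ color classes of size $r-1$ and one of size $1$, that has no rainbow Tverberg partition into $r$ parts.
\end{proposition}

\begin{proof}
For $\varepsilon>0$ let $X_\varepsilon$ be the family of all points $f/\varepsilon$ with $f\in F_k$, which get the color $k$, together with the points $y_c$. Of the latter, $r-1$ get the color $d+1$ and one gets the color $d+2$.

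Suppose that $X_\varepsilon$ has a rainbow Tverberg partition for a sequence of values $\varepsilon\to0$. We may assume that it is always the same partition. Replace $y_c$ by $(y_c,1)$ and $f/\varepsilon$ by $(f,\varepsilon)$ in $\RR^{d+1}$. Then there are non-negative weights on these vectors, with total weight $1$, such that the weighted sums over the $r$ parts are all equal. By compactness such weights exist for $\varepsilon=0$ as well. Let $(p,\tau)$ be the common sum.

If $\tau>0$ then each part contains one of the $r$ vectors $(y_c,1)$, hence exactly one, and its weight is $\tau$. Dividing by $\tau$ we get a solution of level $1$. If $\tau=0$ then all $(y_c,1)$ have weight $0$, and any bijection between parts and anchors gives a solution of level $0$ with total weight $1$. (In both cases unused vectors get weight $0$ and are assigned so as to keep the maps $\pi_k$ injective.) This contradicts the assumption.

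So $X_\varepsilon$ has no rainbow Tverberg partition for small $\varepsilon$. This is an open condition, and hence we can perturb the points to be distinct and in general position.
\end{proof}

\begin{definition}[Inputs]\label{def-input}
All our systems will be \df{normalized}, meaning that the $k$-th coordinate of each vector of $F_k$ is $-1$ or $1$. We call the vector \df{descending} or \df{ascending} accordingly, and denote by $m_k$ the number of descending vectors in $F_k$. For a given solution, the $k$-th \df{input} $u^k_c$ of an anchor $c$ is the $k$-th coordinate of the right hand side of the equation in definition \ref{def-system}, with the contribution of $F_k$ left out.
\end{definition}

\begin{lemma}\label{lem-order}
Every solution of a normalized system has the following properties.
\begin{enumerate}
\item If $u^k_c>p_k$ then $c$ holds a descending vector of $F_k$, with weight $u^k_c-p_k$. If $u^k_c<p_k$ it holds an ascending one, with weight $p_k-u^k_c$. If $u^k_c=p_k$ it holds no vector of $F_k$.
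\item The number $p_k$ is the $(m_k+1)$-st largest of the inputs $u^k_c$, counted with repetitions. In other words, at most $m_k$ anchors satisfy $u^k_c>p_k$, and at least $m_k+1$ satisfy $u^k_c\ge p_k$.
\item If $m_k$ anchors satisfy $u^k_c>p_k$ then every descending vector of $F_k$ is held by one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the $k$-th coordinate of the equation for $c$, as at most one vector of $F_k$ is assigned to $c$. Parts (b) and (c) follow since $F_k$ has $m_k$ descending and $r-1-m_k$ ascending vectors.
\end{proof}

We will use this lemma throughout without further mention. In each of our systems there will be two distinguished descending vectors $\rho\in F_1$ and $\beta\in F_2$. We denote their weights by $s$ and $t$, and their anchors by $i=\pi_1(\rho)$ and $j=\pi_2(\beta)$. We set $s_i=s$ and $s_c=0$ for $c\ne i$, and likewise $t_j=t$ and $t_c=0$ for $c\ne j$. A \df{holder} is an anchor that holds $\rho$ or $\beta$. The first two inputs will be abbreviated as $u_c=u^1_c$ and $v_c=u^2_c$.

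\begin{example}\label{ex-plane}
Let $1\le a\le b\le r-1$, and consider the families in $\RR^2$
\[ \begin{array}{llll}
F_1: & \rho=(-1,2), & a-1\text{ copies of }(-1,0), & r-1-a\text{ copies of }(1,0),\\
F_2: & \beta=(2,-1), & b-1\text{ copies of }(0,-1), & r-1-b\text{ copies of }(0,1).
\end{array} \]
They are proper: at level $0$ we have $u_c=2t_c$ and $v_c=2s_c$, hence $p=0$. So $s>0$ implies $s=2t_i$, and $t>0$ implies $t=2s_j$. This forces $s=t=0$, and then all inputs and weights vanish.

We will see in the proof of theorem \ref{thm-degree} that the solutions of level $1$ cancel when counted with signs if $r=ab$. This motivates the constructions of the next two chapters, but is not used in their proofs.
\end{example}

\section{Even numbers of parts in $\RR^3$}\label{sec-even}

In this chapter let $r=2b$ with $b\ge2$.

\begin{construction}\label{constr-even}
We split the anchors into two sets $P$ and $Q$ of size $b$ and choose \df{leaders} $c_P\in P$ and $c_Q\in Q$. The points $y_c=(U_c,V_c,H_c)$ are
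\[ \begin{array}{ll@{\qquad}ll}
(1,3,-9) & \text{for }c=c_P, & (-7,3,-1) & \text{for the other }c\in P,\\
(3,0,0) & \text{for }c=c_Q, & (0,0,0) & \text{for the other }c\in Q,
\end{array} \]
and the vectors are
\[ \begin{array}{ll}
F_1: & \rho=(-1,10,8),\ \text{ one copy of }(-1,0,0),\ \ r-3\text{ copies of }(1,0,-1),\\
F_2: & \beta=(10,-1,0),\ \ b-1\text{ copies of }(0,-1,0),\ \ b-1\text{ copies of }(0,1,0),\\
F_3: & b\text{ copies of }(-1,1,-1),\ \ b-1\text{ copies of }(0,0,1).
\end{array} \]
This system is normalized, with $m_1=2$ and $m_2=m_3=b$. For a solution of level $\tau$ we write $h_c=u^3_c$, and set
\[ w_c=(p_1-u_c)_+\qquad\text{and}\qquad x_c=(h_c-p_3)_+. \]
These are the weights at $c$ of the vectors $(1,0,-1)$ and $(-1,1,-1)$, respectively. So the inputs are
\begin{equation}\label{eq-even}
u_c=\tau U_c-x_c+10t_c,\qquad v_c=\tau V_c+x_c+10s_c,\qquad h_c=\tau H_c-w_c+8s_c.
\end{equation}
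Note that $s>0$ implies $u_i=p_1+s$ and thus $w_i=0$.
\end{construction}

\begin{construction}[Reference values]\label{constr-ref}
Given a solution, we compare all anchors to a fictitious one at the origin that is not a holder. The function
\[ g(u)=u+\bigl(-p_3-(p_1-u)_+\bigr)_+ \]
is a strictly increasing bijection of $\RR$. Let $u_*$ be its zero, and set
\[ w_*=(p_1-u_*)_+,\qquad h_*=-w_*,\qquad x_*=(h_*-p_3)_+, \]
so that $u_*=-x_*\le0$. For an anchor $c$ put $X_c=\tau U_c+10t_c$ and $Y_c=\tau H_c+8s_c$. By \eqref{eq-even} we have $X_c=u_c+(Y_c-p_3-(p_1-u_c)_+)_+$, and hence
\begin{equation}\label{eq-g}
X_c-(Y_c)_+\;\le\;g(u_c)\;\le\;X_c+(-Y_c)_+.
\end{equation}
For $\tau=1$ this gives
\begin{equation}\label{eq-compare}
\begin{array}{ll}
u_c>u_* & \text{if $c$ is a leader and $s_c=0$,}\\
u_c\ge u_* & \text{if $c\in Q$ and $s_c=0$,}\\
u_c\le u_* & \text{if $c$ is not a leader and $t_c=0$.}
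\end{array}
\end{equation}
\end{construction}

\begin{lemma}\label{lem-proper}
The system of construction \ref{constr-even} is proper.
\end{lemma}

\begin{proof}
Let $\tau=0$. At least $r-2$ anchors are not holders, and by \eqref{eq-g} all of them satisfy $u_c=u_*$. As $F_1$ has only $r-3$ ascending vectors we get $u_*\ge p_1$, so these anchors have $w_c=h_c=0$. If $s>0$ then $h_i=8s$, and every anchor with $s_c=0$ has $h_c\le0$. So at least $r-1\ge b+1$ of the numbers $h_c$ are non-negative, and at most one is positive. Hence $p_3=0$ and $x_c=8s_c$ for all $c$.

In particular $u_*=0$, so $p_1\le0$. If $p_1$ were negative then all $r-1\ge3$ anchors other than $j$ would have $u_c>p_1$. So $p_1=0$. Moreover $v_c=18s_c$, and thus $p_2=0$. Now $t>0$ implies $t=18s_j$, and $s>0$ implies $9s=10t_i$. Therefore $s=t=0$, and all inputs and weights vanish.
\end{proof}

\begin{lemma}\label{lem-estimates}
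Consider a solution of level $1$ of the system of construction \ref{constr-even}, and set $q=-p_3$.
\begin{enumerate}
\item We have $p_1\le1$ and $q\ge0$, and $x_c\le q$ whenever $s_c=0$.
\item We have $h_c\ge h_*$ for all $c\in Q$.
\item If some $c\in P$ has $h_c\ge-1$ or $x_c>0$ then $q\le1$. Moreover, $x_c=0$ for all $c\in P$ with $s_c=0$.
\item An anchor that holds $\rho$ is a leader or holds $\beta$ as well.
\item Unless $\beta$ is held by a non-leader $j$ with $w_j=0$, we have $p_1\le0$, and $\rho$ is held by a leader.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At least three anchors have $u_c\ge p_1$. One of them is different from $c_Q$ and $j$, and thus has $u_c\le1$. All anchors with $s_c=0$ have $h_c\le0$, which gives the other two statements.

(b) If $h_c<h_*$ then $x_c\le x_*$, so $u_c\ge-x_c\ge u_*$. But then $w_c\le w_*$ and $h_c\ge-w_c\ge h_*$.

(c) Assume that $q>1$. In both cases we then have $h_c>p_3$, so not all $b$ anchors of $Q$ can have a third input greater than $p_3$. By (b) it follows that $h_*\le p_3$. Hence $u_*=-x_*=0$, so $w_*\le1$ by (a), and $p_3\ge h_*\ge-1$, a contradiction. Finally, if $c\in P$ has $s_c=0$ then $h_c\le-1$, so $x_c>0$ would imply both $q>1$ and $q\le1$.

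(d) Otherwise $p_1<u_i\le u_*$ by \eqref{eq-compare}. Then $i$ and both leaders have $u_c>p_1$, although $m_1=2$.

(e) Some non-leader has $u_c\ge p_1$, i.e.\ $w_c=0$. By assumption it has $t_c=0$, and so $p_1\le u_*\le0$ by \eqref{eq-compare}. Each leader holds $\rho$ or has $u_c>u_*$, so both leaders have $u_c>p_1$. Hence one of them holds $\rho$.
\end{proof}

\begin{theorem}\label{thm-even}
For every even $r\ge4$ the system of construction \ref{constr-even} is obstructed.
\end{theorem}

\begin{proof}
By lemma \ref{lem-proper} it remains to exclude a solution of level $1$. Assume that there is one. The letters (a) to (e) refer to lemma \ref{lem-estimates}.

\emph{Step 1: If $\rho$ is not held by an anchor of $Q$ then $q\ge2$.} Otherwise $v_c=x_c\le q<2$ on $Q$, whereas $v_c\ge3$ on $P$. So $p_2<2$, and $\beta$ is held by an anchor $j\in P$, with
\[ t=v_j-p_2>1+x_j+10s_j. \]
Hence $u_j\ge-7-x_j+10t>9t-6>1$. Moreover, $u_{c_Q}=3-x_{c_Q}>1$. As $p_1\le1$, one of the anchors $j$ and $c_Q$ holds $\rho$, and by assumption it is $j$. This gives the contradiction $s=u_j-p_1>9t-7>t>s$.

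\emph{Step 2: No anchor of $P$ holds $\rho$.} Otherwise $q\ge2$ by step 1, so $h_c<-1$ and $x_c=0$ for all $c\in P$ by (c). As $h_i=H_i+8s$ it follows that $i=c_P$ and $s<1$. Thus $p_1=u_i-s\ge1-s>0$. By (e) the vector $\beta$ is held by a non-leader $j$ with $w_j=0$. It has $h_j\ge-1$ and therefore lies in $Q$.

All other non-leaders have $u_c\le0<p_1$. So the three anchors with $u_c\ge p_1$ are $j$, $c_P$, and $c_Q$. For $c_Q$ this means that $h_{c_Q}=0$, $x_{c_Q}=q$, and $3-q=u_{c_Q}>0$. We conclude that $p_2<v_j=x_j\le q<3$. But then $j$ and all $b$ anchors of $P$ have $v_c>p_2$, which is impossible.

\emph{Step 3: No anchor of $P$ holds $\beta$.} By step 2 and (c) we have $x_c=0$ and $v_c=3$ on $P$. Suppose that $j\in P$ holds $\beta$. Then $p_2<3$, so the $b$ anchors of $P$ have $v_c>p_2$, and consequently
\begin{equation}\label{eq-small}
v_c<3\qquad\text{for all }c\in Q.
\end{equation}
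Assume first that $j$ is a non-leader with $w_j=0$. Then $h_j=-1$, so $q\le1$ by (c). By step 1 and (d) the vector $\rho$ is held by $i=c_Q$. We have $x_i=8s+q\le8s+1$ and $s=3-x_i-p_1\ge2-x_i$. Hence $9s\ge1$ and
\[ v_i=x_i+10s\ge2+9s\ge3, \]
contradicting \eqref{eq-small}. In the remaining case (e) and step 2 show that $p_1\le0$ and that $\rho$ is again held by $i=c_Q$. Then $s\ge3-x_i$, so $v_i\ge3$ as before.

\emph{Step 4: The final contradiction.} We now know that $P$ contains no holder. So $u_{c_P}=1$, and the other anchors of $P$ have $u_c=-7$. Their third input is $-1-(p_1+7)_+\ge-9\ge h_{c_P}$. Only the $b$ anchors of $Q$ can have a larger one, and hence
\[ p_3\le-1-(p_1+7)_+\le-8-p_1. \]
Moreover $p_1\ge u_*$, since otherwise by \eqref{eq-compare} the anchor $c_P$ and all anchors of $Q$ would have $u_c>p_1$ (for an anchor that holds $\rho$ this is true anyway). So $h_*=u_*-p_1$, and
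\[ x_*\ge h_*-p_3\ge u_*+8=8-x_*. \]
By (b) we get $x_c\ge x_*\ge4$, and thus $v_c\ge4$, on $Q$. Therefore $p_2=3$, and $\beta$ is held by an anchor $j\in Q$, with
\[ t=x_j+10s_j-3\ge1+10s_j. \]
It follows that $u_j\ge10t-x_j\ge9t-3>0$. The other anchors of $Q$ have $u_c\le-1$. So $j$ and $c_P$ have a positive first input, and all other anchors have a negative one. Hence $p_1<0$, and $\rho$ is held by $j$ or $c_P$. By step 2 it is held by $j$, and we obtain $s=u_j-p_1>9t-3>t>s$.
\end{proof}

\section{Composite numbers of parts in $\RR^6$}\label{sec-composite}

Now let $r=ab$ with $a\ge2$ and $b\ge3$. We arrange the anchors in $a$ rows of length $b$. The purpose of the last four coordinates is to read off a row number $\theta$ from the holders, and to pass to each anchor its distance from $\theta$. We write $[\,\cdot\,]$ for $1$ or $0$ according to whether the enclosed statement is true or false.

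\begin{construction}\label{constr-composite}
Let $I=\{0,\dots,r-1\}$, $A=a-1$, and $M=2a^2$. The \df{row} of an anchor $c$ is $\alpha_c=\lfloor c/b\rfloor\in\{0,\dots,A\}$. We call $c$ a \df{leader} if $b$ divides $c$, so that each row has one leader. Set $\eta_c=0$ if $\alpha_c=0$; otherwise let $\eta_c=1$ for odd $c$ and $\eta_c=-1$ for even $c$. With $R_c=A\,[\alpha_c=0]$ we define
\[ y_c=\bigl(\,a\,[\,b\mid c\,]+R_c,\;\;-R_c,\;\;-\alpha_c,\;\;R_c,\;\;-A\,[\eta_c=1],\;\;\eta_c(\alpha_c-A)\,\bigr). \]
The family $F_k$ consists of $m_k$ copies of the descending vector and $r-1-m_k$ copies of the ascending vector in the table
\[ \begin{array}{c|c|c|c}
k & m_k & \text{descending} & \text{ascending}\\ \hline
1 & a & (-1,0,0,0,0,0) & (1,0,0,0,0,0)\\
2 & b & (0,-1,0,0,0,0) & (0,1,0,0,0,0)\\
3 & 2 & (0,0,-1,-1,0,0) & (0,0,1,0,0,0)\\
4 & b & (-1,1,0,-1,-1,-1) & (0,0,0,1,0,0)\\
5 & \#\{c:\eta_c=-1\} & (0,0,0,0,-1,-2) & (0,0,0,0,1,0)\\
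6 & \lfloor Ab/2\rfloor+1 & (1,-1,0,0,0,-1) & (1,-1,0,0,0,1)
\end{array} \]
except that one descending vector of $F_1$ and one of $F_2$ are replaced by
\[ \rho=(-1,1,M,M,0,0)\qquad\text{and}\qquad\beta=(2a,-1,M,M,0,0), \]
respectively. Note that $r-1-m_6=\lceil Ab/2\rceil+b-2\ge m_6$.
\end{construction}

\begin{lemma}\label{lem-distance}
For a solution of level $\tau$ of this system set
\[ z_c=M(s_c+t_c),\qquad\theta=\max_{c\in I}\,\min(z_c,\tau\alpha_c),\qquad\delta_c=|\tau\alpha_c-\theta|. \]
Then the first two inputs are
\[ u_c=\tau a\,[\,b\mid c\,]+\delta_c+2a\,t_c\qquad\text{and}\qquad v_c=-\delta_c+s_c. \]
If $\tau=s=t=0$ then all weights vanish.
\end{lemma}

\begin{proof}
Let $x^k_c=(u^k_c-p_k)_+$ be the weight of the descending vector of $F_k$ at $c$, and set $n=\tau A-\theta$, so that $0\le n\le\tau A$. We go through the last four coordinates in turn.

The third input is $u^3_c=z_c-\tau\alpha_c$. It is positive for at most two anchors, and non-negative for the $b\ge3$ anchors of row $0$. Hence $p_3=0$ and $x^3_c=(z_c-\tau\alpha_c)_+$.

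The fourth input is
\[ u^4_c=\tau R_c+z_c-x^3_c=\tau R_c+\min(z_c,\tau\alpha_c). \]
It equals $\tau A$ on row $0$, and its maximum over the other rows is $\theta$. Hence $p_4=\theta$ and $x^4_c=n\,[\eta_c=0]$.

The fifth input $u^5_c=-\tau A\,[\eta_c=1]-x^4_c$ takes the values $0\ge-n\ge-\tau A$ for $\eta_c=-1,0,1$, respectively. Hence $p_5=-n$ and $x^5_c=n\,[\eta_c=-1]$.

The sixth input is
\[ u^6_c=\tau\eta_c(\alpha_c-A)-x^4_c-2x^5_c=-n+\eta_c(\tau\alpha_c-\theta). \]
Among the $Ab$ anchors outside row $0$, those with $\tau\alpha_c<\theta$ and those with $\tau\alpha_c>\theta$ form two disjoint intervals on which $\eta_c$ alternates. So each of the inequalities $u^6_c>-n$ and $u^6_c<-n$ holds for at most $\lfloor Ab/2\rfloor+1=m_6\le r-1-m_6$ anchors. Hence $p_6=-n$, and the weight of the vector of $F_6$ at $c$ is $|\eta_c|\,\delta_c$.

Now $\tau R_c-x^4_c+|\eta_c|\,\delta_c=\delta_c$ for all $c$. Reading off the first two coordinates in construction \ref{constr-composite} thus gives the stated formulas. If $\tau=s=t=0$ then all six inputs are zero, and hence so are $p$ and all weights.
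\end{proof}

\begin{theorem}\label{thm-composite}
For $r=ab$ with $a\ge2$ and $b\ge3$ the system of construction \ref{constr-composite} is obstructed.
\end{theorem}

\begin{proof}
At level $0$ lemma \ref{lem-distance} gives $u_c=2a\,t_c$ and $v_c=s_c$, so $p_1=p_2=0$. Thus $s>0$ implies $s=2a\,t_i$, and $t>0$ implies $t=s_j$. Hence $s=t=0$, and the system is proper.

Assume now that there is a solution of level $1$. Then $\delta_c$ is constant on each row, and $0\le\delta_c\le a-1$.

\emph{Step 1: We have $s+2at\ge1$.} At least $a+1$ anchors have $u_c\ge p_1$. One of them is not a leader, so $p_1\le a-1+2at$. On the other hand, $F_1$ has only $a-1$ descending vectors other than $\rho$. So some leader holds none of these, and it satisfies $a\le u_c\le p_1+s$.

\emph{Step 2: All holders lie in the same row.} Otherwise $s,t>0$ and $\alpha_i\ne\alpha_j$. Then all $b$ anchors in the row of $j$ have $v_c=-\delta_j=v_j>p_2$. So $v_i\le p_2<-\delta_j$, i.e.
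\[ s<\delta_i-\delta_j. \]
The anchor $i$ is a leader, since otherwise $p_1<u_i<a$, so that $i$ and all $a$ leaders would have $u_c>p_1$. Moreover, only $j$ and the leaders of the $a-1$ other rows can have $u_c>a+\delta_j$. So $p_1\le a+\delta_j$, and we get the contradiction
\[ s=u_i-p_1\ge(a+\delta_i)-(a+\delta_j). \]

\emph{Step 3: The final contradiction.} By step 1 there is a holder with $z_c\ge M/(2a+1)\ge A$. Together with step 2 this shows that $\theta$ is the number of the row that contains the holders. Hence $\delta_c=0$ and $v_c\ge0$ on this row, whereas $\delta_c\ge1$ and $v_c\le-1$ on all others. So $p_2\le-1$, and $\beta$ is held by an anchor $j$ in row $\theta$, with
\[ t=v_j-p_2\ge s_j+1. \]
Consequently, the anchors with $u_c>a$ are exactly $j$ and the leaders of the $a-1$ other rows. So $p_1\le a$, and one of these $a$ anchors holds $\rho$. By step 2 it is $j$. But then
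\[ s=u_j-p_1\ge2at-a\ge2a(s+1)-a>s. \qedhere \]
\end{proof}

\section{Applications}\label{sec-appl}

We now return to colored point sets. For a composite number $r$ let $d_r=3$ if $r$ is even, and $d_r=6$ if $r$ is odd.

\begin{theorem}\label{thm-main}
Let $r$ be composite, let $d\ge d_r$, and let $k$ be an integer with $1\le k\le(d+1)/(d_r+1)$. Then there is a set of $(d+1)(r-1)+k$ points in general position in $\RR^d$, with $d+1$ color classes of size $r-1$ and $k$ classes of size $1$, that has no rainbow Tverberg partition into $r$ parts.
\end{theorem}

\begin{proof}
For $d=d_r$ such a set $X$ exists by proposition \ref{prop-points} together with theorem \ref{thm-even} or \ref{thm-composite}. The general case follows by the usual join construction (compare \cite{BFZ} and \cite{So}). Take $k$ copies of $X$, and $d+1-k(d_r+1)$ copies of the family of $r-1$ points of one color in $\RR^0$. Use new colors for each copy. Replace each point $x$ by the vector $(x,1)$, and put the copies into the summands of a direct sum decomposition of $\RR^{d+1}$. All these vectors lie in the affine hyperplane on which the last coordinates of the summands add up to $1$. We identify this hyperplane with $\RR^d$.

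The common point of a rainbow Tverberg partition would have a positive last coordinate in some summand. Projecting to this summand and rescaling would give a rainbow Tverberg partition of the corresponding copy, which does not exist. As before, a small perturbation puts the points in general position.
\end{proof}

\begin{corollary}\label{cor-main}
For $r\ge2$ consider the statement that any $(d+1)(r-1)+1$ points in $\RR^d$ with at most $r-1$ points of each color have a rainbow Tverberg partition into $r$ parts.
\begin{enumerate}
\item For $d\ge6$ it holds if and only if $r$ is prime.
\item For $d\ge3$ and even $r$ it holds if and only if $r=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For prime $r$ the statement holds by \cite{BMZ1} theorem 2.1. The other direction is theorem \ref{thm-main} with $k=1$.
\end{proof}

Our second application concerns the mapping degree that is used to prove the prime case in \cite{BMZ2,MTW,VZ}. We recall it in the form given in \cite{MTW}, which is based on the tensor construction of Sarkaria \cite{Sa}.

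\begin{definition}[Degree]\label{def-degree}
Let $F_1,\dots,F_n$ be ordered families of $r-1$ vectors in $\RR^n$ that are proper in the sense of definition \ref{def-system}, with $I=\{1,\dots,r\}$. Let $\bar e_1,\dots,\bar e_r$ be the classes of the unit vectors in $W=\RR^r/\RR(1,\dots,1)$. For a tuple $\pi$ of injective maps $\pi_k:F_k\to I$ let $\sigma_\pi\subset\RR^n\otimes W$ be the cone generated by all vectors $f\otimes\bar e_{\pi_k(f)}$ with $f\in F_k$, and let $D_\pi$ be the determinant of these generators. Each $\pi_k$ extends uniquely to a permutation of $I$; we denote the product of their signs by $\sgn\pi$. The \df{degree} of the families is
\[ \sum_{\pi:\,z\in\sigma_\pi}\sgn\pi\cdot\sgn D_\pi \]
for a general point $z\in\RR^n\otimes W$. For a general point set in $\RR^d$ with color classes $C_1,\dots,C_{d+1}$ of size $r-1$ and one further point, the degree is defined as that of the families $\{(x,1):x\in C_k\}$ in $\RR^{d+1}$.
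\end{definition}

\begin{remark}\label{rem-degree}
This number is the degree of a map from an oriented pseudomanifold (a join of chessboard complexes) to a sphere, see \cite{BMZ2,MTW,VZ}. So it does not depend on $z$, and it does not change under small perturbations of the vectors. It is clear from the formula that it is also unchanged by positive rescalings of the vectors, and that it is multiplicative up to sign under direct sums.

For prime $r$ the degree of a point set is never zero. Matou\v{s}ek, Tancer, and Wagner found planar point sets of degree zero for $r=4$ and $r=6$, and conjectured that such sets exist for all composite $r$ (\cite{MTW} section 8). We can now confirm this, including in the plane.
\end{remark}

\begin{theorem}\label{thm-degree}
For every composite $r$ and every $d\ge2$ there is a general point set in $\RR^d$ as in definition \ref{def-degree} whose degree is zero.
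\end{theorem}

\begin{proof}
We claim that the families of example \ref{ex-plane} have degree
\[ \pm\,(a-1)!\,(r-1-a)!\,(b-1)!\,(r-1-b)!\cdot(ab-r). \]
Let $\varepsilon>0$ be small, choose general points $y_c=(U_c,V_c)$ very close to $(-c,-\varepsilon c)$, and set $z=-\sum_cy_c\otimes\bar e_c$. The cones containing $z$ correspond to the solutions of level $1$, and all weights in these solutions are positive. We count them up to permutations of equal vectors, which account for the factorials. The inputs are $u_c=U_c+2t_c$ and $v_c=V_c+2s_c$.

If $i\ne j$ then $t=V_j-p_2\le\varepsilon r$. So the $u_c$ are decreasing in $c$, and $i\le a\le b$. The $b$ largest $v_c$ are then those with $c\le b$, and so $j\le b$. Conversely, each such pair $(i,j)$ determines $t=V_j-V_{b+1}$, then $p_1$ and $s$, and thus exactly one solution. This gives $a(b-1)$ solutions. In each of them $i$ holds a vector $(0,-1)$.

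If $i=j$ then $p_1$ is the $a$-th largest $U_c$ and $p_2$ the $b$-th largest $V_c$ among the anchors $c\ne i$. The equation for $i$ gives
\[ 3s=(p_1-U_i)+2(p_2-V_i)\qquad\text{and}\qquad3t=2(p_1-U_i)+(p_2-V_i). \]
As $|p_2-V_i|\le\varepsilon r$, these numbers are positive if and only if $i>a$. This gives $r-a$ solutions.

To find the signs, replace the entries $2$ in $\rho$ and $\beta$ by $0$. Then $\sgn\pi\cdot D_\pi$ is non-zero and independent of $\pi$, since a permutation acts on $W$ with determinant equal to its sign. Now restore the two entries. For the solutions with $i\ne j$ this does not change $D_\pi$: the new term $(0,2)\otimes\bar e_i$ is a multiple of another generator, and once it is removed the new term $(2,0)\otimes\bar e_j$ is a linear combination of the generators from $F_1$. For $i=j$ the determinant is multiplied by $1-4<0$. As $a(b-1)-(r-a)=ab-r$, the claim follows.

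Now choose $a$ and $b$ with $ab=r$. Take the direct sum with $d-1$ copies of the proper family in $\RR^1$ that consists of $r-1$ vectors equal to $1$. We obtain proper families of degree zero in $\RR^{d+1}$, and the last coordinate of each vector is $0$ or $1$. After a small general perturbation all last coordinates are positive. Rescaling them to $1$ and adding one further point gives the required set by remark \ref{rem-degree}.
\end{proof}

\begin{remark}
A point set of degree zero may well have rainbow Tverberg partitions; for $r=4$ and $d=2$ it always does by \cite{K}. For $d\ge2$ the statement of corollary \ref{cor-main} remains undecided only for composite $r\ge6$ in the plane, and for odd composite $r$ in dimensions $3$, $4$, and $5$.
\end{remark}

\end{document}
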